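\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,booktabs,tikz}
\usepackage{hyperref}

\tikzset{nodal/.style={circle,draw,fill=black,inner sep=0pt,minimum width=4pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\Num}{Num}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}

\title{Enriques surfaces of non-degeneracy 3 and the root system $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification of Enriques surfaces with a non-extendable 3-sequence of half-fibers, due to Martin, Mezzedimi and Veniani. Such a sequence colors the 56 minuscule weights of $E_7$ with three colors. We show that no triangle of weights carries all three colors, and read off the classification from this fact. The proof works in every characteristic.
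\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $X$ is an Enriques surface over an algebraically closed field of any characteristic~$p$. A \emph{$c$-sequence} on $X$ consists of half-fibers $F_1,\dots,F_c$ with $F_i.F_j=1$ for $i\neq j$. It is \emph{extendable} if it is part of a longer sequence, and its \emph{non-degeneracy} is the greatest length of a sequence containing it. The extreme values of the non-degeneracy, over all sequences on $X$, are written $\min\nd(X)$ and $\max\nd(X)$. Equivalently, they are the least and the greatest length of a non-extendable sequence.

The surfaces with $\min\nd(X)\leq 2$ are called \emph{extra-special}. Their classification goes back to Cossec and Dolgachev and was refined by Martin, Mezzedimi and Veniani. We need only the following part of it.

\begin{theorem}[{\cite[Theorem~1.3 and the discussion following it]{extra}}]\label{thm:extra}
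We have $\min\nd(X)\leq 2$ if and only if $\max\nd(X)\leq 2$. In this case, $p=2$ and $X$ is not ordinary.
\end{theorem}

Thus $\min\nd(X)=3$ if and only if $X$ has a non-extendable $3$-sequence. The surface $X$ is said to be of \emph{type $\tilde A_7$}, \emph{$2\tilde D_4$} or \emph{$\tilde E_7^{(2)}$} if some set of $(-2)$-curves on it has the corresponding dual graph below. The labels will be used in Section~\ref{sec:nonext}.
\[
\begin{tikzpicture}[scale=0.7,font=\small]
\foreach \n/\a/\l in {R1/180/R_1,C1/135/C_1,C2/90/C_2,C3/45/C_3,C4/0/C_4,C5/315/C_5,R2/270/R_2,T/225/T}
  \node (\n) at (\a:1.9) [nodal,label=\a:$\l$] {};
\node (C7) at (-0.7,0) [nodal,label=above:$C_7$] {};
\node (C6) at (0.7,0) [nodal,label=above:$C_6$] {};
\draw (C7)--(R1)--(C1)--(C2)--(C3)--(C4)--(C5)--(R2)--(T)--(R1) (C4)--(C6);
\node at (0,-3.3) {(type $\tilde A_7$)};
\begin{scope}[xshift=4.5cm]
\foreach \i in {1,3,4,5,7} \node (D\i) at (1.2*\i,0) [nodal,label=below:$C_\i$] {};
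\node (D2) at (2.4,0) [nodal,label=above left:$C_2$] {};
\node (D6) at (7.2,0) [nodal,label=above right:$C_6$] {};
\node (r1) at (2.4,1.3) [nodal,label=above:$R_1$] {};
\node (t1) at (2.4,-1.3) [nodal,label=below:$T_1$] {};
\node (r2) at (7.2,1.3) [nodal,label=above:$R_2$] {};
\node (t2) at (7.2,-1.3) [nodal,label=below:$T_2$] {};
\draw (D1)--(D7) (r1)--(t1) (r2)--(t2);
\node at (4.8,-3.3) {(type $2\tilde D_4$)};
\end{scope}
\end{tikzpicture}
\]
\[
\begin{tikzpicture}[scale=0.8,font=\small]
\node (T3) at (0,0) [nodal,label=below:$T_3$] {};
\foreach \i in {1,...,6} \node (C\i) at (7-\i,0) [nodal,label=below:$C_\i$] {};
\node (C7) at (3,1) [nodal,label=right:$C_7$] {};
\node (R) at (7,0) [nodal,label=below:$R$] {};
\node (T1) at (8,0.7) [nodal,label=right:$T_1$] {};
\node (T2) at (8,-0.7) [nodal,label=right:$T_2$] {};
\draw (T3)--(R) (C4)--(C7) (T1)--(R)--(T2);
\draw[double,double distance=2pt] (T1)--(T2);
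\node at (4,-1.4) {(type $\tilde E_7^{(2)}$)};
\end{tikzpicture}
\]

The purpose of this paper is to give a simpler proof of the following theorem.

\begin{theorem}[{Martin--Mezzedimi--Veniani \cite[Theorem~1.3]{MMV}}]\label{thm:main}
An Enriques surface $X$ satisfies $\min\nd(X)=3$ if and only if it is of type $\tilde A_7$, $\tilde E_7^{(2)}$ or $2\tilde D_4$.
\end{theorem}

We also recover the corollary from which it is deduced in \cite{MMV} that, for $p\neq2$, all Enriques surfaces come from Enriques' sextic construction.

\begin{corollary}[{\cite[Corollary~1.4]{MMV}}]\label{cor:four}
We have $\max\nd(X)=3$ exactly when $X$ is of type $\tilde E_7^{(2)}$. If $p\neq 2$ or $X$ is ordinary, then $X$ has a $4$-sequence.
\end{corollary}

The only earlier proof that we know of is the original one. It treats separately the \emph{special} sequences, for which $F_1+F_2-F_3$ is numerically equivalent to an effective divisor. The dual graphs attached to all special sequences are listed, and fifteen families on this list are then examined by computing discriminants and exhibiting half-fibers. Non-special sequences require a second argument, based on degenerate $10$-sequences. For the converse, two of the three types are handled with results on Enriques surfaces with finite automorphism group.

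We need none of these steps. There are $56$ isotropic classes that could extend a given $3$-sequence, and they form the minuscule weights of a root system $E_7$. If none of them is nef, each one reduces to one of the three half-fibers, which we call its \emph{color}. The new observation is that no triangle of weights has three different colors (Proposition~\ref{prop:triangle}). It follows that the $(-2)$-curves orthogonal to the sequence generate the root system cut out by a homomorphism $E_7\to\Z/2\Z$, which is $E_7$, $D_6+A_1$, $A_7$ or $E_6$. Completing a few fibers gives the graphs above in the first three cases, and a contradiction in the last.

Several ingredients are borrowed. The idea of reducing an auxiliary isotropic class to one of the $F_i$ is used in \cite{extra} and \cite{MMV}, and rests on the work of Cossec \cite{Cossec}. The sequences in Section~\ref{sec:examples} are those found in \cite{MMV}. The fiber completions that end the cases $E_7$ and $A_7$ also have counterparts there. Lemmas~\ref{lem:branching} and~\ref{lem:parity} are classical facts about $E_7$, for which we include short proofs.

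Section~\ref{sec:prelim} collects the standard facts that we use. Section~\ref{sec:56} introduces the $56$ classes. In Section~\ref{sec:nonext}, we give the examples, study the coloring, and prove Theorem~\ref{thm:main}.

\section{\texorpdfstring{$c$}{c}-sequences}\label{sec:prelim}

Our general reference is \cite[Chapter~2]{CDL}. The lattice $\Num(X)$ is even and unimodular of signature $(1,9)$. We write $\equiv$ for numerical equivalence, and call a class \emph{effective} if it contains an effective divisor. A \emph{root} is a class of square $-2$, so root lattices are negative definite.

Every irreducible curve of negative square is a $(-2)$-curve. Reflections in roots preserve the closed positive cone. By the Hodge index theorem, two non-zero classes in this cone have positive product, unless they are isotropic and proportional. The $(-2)$-curves orthogonal to a class of positive square form a basis of simple roots of a root lattice. In particular, each root of that lattice is, up to sign, a non-negative combination of these curves with connected support.

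A \emph{fiber cycle} is a sum of $(-2)$-curves whose dual graph is an extended Dynkin diagram, taken with the usual multiplicities. Its \emph{rank} is the number of its components minus one.

\begin{lemma}[{\cite[\S2.2 and Theorem~4.10.3]{CDL}}]\label{lem:fibers}
The following hold.
\begin{enumerate}
\item The classes of half-fibers are the primitive nef classes $f$ with $f^2=0$. The effective divisors in such a class are the half-fibers of a genus one fibration $|2f|$, and there are at most two of them.
\item Every fiber cycle $G$ is a half-fiber or a simple fiber of some fibration $|2f|$, so that $G\equiv f$ or $G\equiv 2f$. Every $(-2)$-curve orthogonal to $f$ lies in a fiber cycle of $|2f|$.
\item The ranks of the fiber cycles of $|2f|$ add up to at most $8$.
\item If $p\neq2$ or $X$ is ordinary, no half-fiber is of additive type. Otherwise, no half-fiber is of multiplicative type.
\end{enumerate}
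\end{lemma}

The next statement concerns only the lattice $\Num(X)$.

\begin{lemma}[{\cite[\S1]{Cossec}; see also \cite[Corollary~6.1.2]{DK}}]\label{lem:ten}
Let $2\leq n\leq 8$. Any classes $x_1,\dots,x_n$ with $x_i.x_j=1-\delta_{ij}$ can be completed to classes $x_1,\dots,x_{10}$ with the same property. The class $d=\frac13(x_1+\dots+x_{10})$ is integral, with $d^2=10$ and $d.x_i=3$.
\end{lemma}

\begin{lemma}\label{lem:residual}
Let $f$ be the class of a half-fiber. Let $S$ be an effective divisor with $S^2=-2$ and $S.f=0$, whose components are $(-2)$-curves forming a connected Dynkin diagram. Then $2f-S$ is effective.
\end{lemma}

\begin{proof}
The support of $S$ is a proper part of a fiber $G\equiv 2f$. Write $G-S=A-B$, with $A$ and $B$ effective and without common components. Then $A\neq 0$. If also $B\neq0$, both are supported on proper parts of the fiber, so $(A-B)^2\leq A^2+B^2\leq-4$. But $(G-S)^2=-2$.
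\end{proof}

\section{The 56 classes of a \texorpdfstring{$3$}{3}-sequence}\label{sec:56}

Let $f_1,f_2,f_3$ be the classes of a $3$-sequence. Put
\[
h=f_1+f_2+f_3,\qquad s_k=h-2f_k,\qquad Q=\langle f_1,f_2,f_3\rangle^\perp .
\]
The lattice $Q$ is the orthogonal complement of the root $s_3$ in $\langle f_1,f_2\rangle^\perp\cong E_8$, so $Q\cong E_7$. Let $\Delta$ be the set of $(-2)$-curves orthogonal to $h$, and let $L\subseteq Q$ be their span. Finally, let
\[
\cE=\{e\in\Num(X)\mid e^2=0,\ e.f_1=e.f_2=e.f_3=1\}.
\]
By Lemma~\ref{lem:fibers}(1), \emph{the sequence is extendable if and only if some $e\in\cE$ is nef}.

The map $e\mapsto e-f_3$ identifies $\cE$ with the set of roots $r\in E_8$ such that $r.s_3=-1$, so $\cE$ has $56$ elements. The projection of $e$ to $Q\otimes\mathbb{Q}$ is $w=e-\frac12h$, of square $-\frac32$. These vectors are permuted by the Weyl group of $Q$, so they span $Q\otimes\mathbb{Q}$. The involution
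\[
e\longmapsto\bar e=h-e
\]
of $\cE$ corresponds to $w\mapsto -w$. For a root $\alpha\in Q$, the Cauchy--Schwarz inequality gives $|e.\alpha|\leq1$. If $e.\alpha=1$, then $e+\alpha\in\cE$.

For $\Delta'\subseteq\Delta$, we call $e\in\cE$ \emph{$\Delta'$-dominant} if $e.C\geq0$ for all $C\in\Delta'$. Each orbit of the Weyl group of $\Delta'$ on $\cE$ contains exactly one such class.

\begin{lemma}\label{lem:curve}
If $e\in\cE$ is $\Delta$-dominant and not nef, then $e=f_k+R$ for some $k$ and some $(-2)$-curve $R$ with $R.f_i=\delta_{ik}$.
\end{lemma}

\begin{proof}
The class $e$ lies in the closed positive cone, so there is a $(-2)$-curve $R$ with $e.R=-n<0$. As $R\notin\Delta$, we have $R.f_k\geq1$ for some $k$. The reflected class $e'=e-nR$ satisfies $0\leq e'.f_k=1-nR.f_k$. Hence $n=R.f_k=1$ and $e'.f_k=0$, so $e'=mf_k$ for an integer $m\geq1$. For $i\neq k$, we get $m=1-R.f_i$, so $m=1$ and $R.f_i=0$.
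\end{proof}

The next lemma gives four branching rules for the $56$-dimensional representation of $E_7$. We describe a dominant class by the set of $C\in\Delta'$ with $e.C=1$.

\begin{lemma}\label{lem:branching}
Suppose that $\Delta'\subseteq\Delta$ has one of the types below. For a suitable numbering of $\Delta'$, the $\Delta'$-dominant classes are as follows.
\begin{center}
\begin{tabular}{llll}
\toprule
type & chain & remaining curves & dominant classes\\
\midrule
$E_7$ & $C_1,\dots,C_6$ & $C_7$ meets $C_4$ & $\{C_1\}$\\
$D_6+A_1$ & $C_1,\dots,C_5$ & $C_6$ meets $C_4$; $C_7$ is isolated & $\{C_1,C_7\}$, $\{C_5\}$\\
$A_7$ & $C_1,\dots,C_7$ & & $\{C_2\}$, $\{C_6\}$\\
$E_6$ & $C_1,\dots,C_5$ & $C_6$ meets $C_3$ & $\{C_1\}$, $\{C_5\}$, $\emptyset$, $\emptyset$\\
\bottomrule
\end{tabular}
\end{center}
For $E_6$, the involution $e\mapsto\bar e$ exchanges the orbits of the first two classes, and it exchanges the last two classes.
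\end{lemma}

\begin{proof}
A dominant class has product at most $1$ with the highest root of each connected component of $\Delta'$. Its projection to that component is therefore zero or a minuscule fundamental weight. Up to sign, the squares of these weights are $\frac32$ for $C_1$ in $E_7$; $1,\frac32,\frac32$ for $C_1,C_5,C_6$ in $D_6$; $\frac12$ in $A_1$; and $i(8-i)/8$ for $C_i$ in $A_7$.

If $\Delta'$ has rank $7$, the projections determine $e$, and these numbers must add up to $\frac32$. The candidates that remain have orbits of size $56$ for $E_7$, of sizes $24,32,32$ for $D_6+A_1$, and of sizes $28,28$ for $A_7$. Since $|\cE|=56$, we get the first three rows, after exchanging $C_5$ and $C_6$ in the second if necessary.

For $E_6$, the possible projections are $\{C_1\}$, $\{C_5\}$ and $\emptyset$, with orbits of sizes $27$, $27$ and $1$. Each comes from at most two classes, so the orbit decomposition is $56=27+27+1+1$. The rest follows because $w\mapsto-w$ has no fixed point and exchanges the two minuscule orbits of $E_6$.
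\end{proof}

These four types arise from the description of root subsystems by Borel and de Siebenthal \cite{BdS}.

\begin{lemma}\label{lem:parity}
Suppose that $L$ contains at least one of any three roots of $Q$ with sum zero. Then $\Delta$ is of type $E_7$, $D_6+A_1$, $A_7$ or $E_6$.
\end{lemma}

\begin{proof}
For a root $\alpha\in Q$, let $\chi(\alpha)\in\Z/2\Z$ be $0$ if $\alpha\in L$, and $1$ otherwise. Of three roots with sum zero, $L$ contains one or all three. So $\chi(\alpha+\alpha')=\chi(\alpha)+\chi(\alpha')$ whenever $\alpha$, $\alpha'$ and $\alpha+\alpha'$ are roots. By induction on the height, $\chi$ is the restriction of a homomorphism $Q\to\Z/2\Z$. Hence there is $v\in\frac12Q^\vee$ such that the roots of $L$ are the roots $\alpha\in Q$ with $v.\alpha\in\Z$.

Use the affine Weyl group to move $v$ into the closed fundamental alcove. The Dynkin diagram of $\{\alpha\mid v.\alpha\in\Z\}$ is then the subdiagram of $\tilde E_7$ formed by the affine simple roots that vanish at~$v$ \cite[Ch.~V, \S3.3 and Ch.~VI, \S2]{Bourbaki}. The values $t_i$ of the affine simple roots at $v$ lie in $\frac12\Z_{\geq0}$ and satisfy $\sum m_it_i=1$, where the $m_i$ are the multiplicities of $\tilde E_7$. So we delete one vertex of multiplicity $1$, giving $E_7$; or one of multiplicity $2$, giving $D_6+A_1$ or $A_7$; or both vertices of multiplicity $1$, giving $E_6$.
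\end{proof}

\section{Non-extendable \texorpdfstring{$3$}{3}-sequences}\label{sec:nonext}

We first show that each of the three types carries a non-extendable $3$-sequence. We then take an arbitrary non-extendable $3$-sequence, and determine first $\Delta$ and then the type of $X$.

\subsection{Examples}\label{sec:examples}

One criterion covers all three examples.

\begin{lemma}\label{lem:criterion}
Suppose that $\Delta'\subseteq\Delta$ is of type $E_7$, $D_6+A_1$ or $A_7$. Suppose also that, for each set in its row of Lemma~\ref{lem:branching}, some $(-2)$-curve $R$ with $R.h=1$ meets $\Delta'$ in exactly that set. Then the sequence is non-extendable.
\end{lemma}

\begin{proof}
For such a curve, choose $k$ with $R.f_k=1$. The class $f_k+R\in\cE$ is $\Delta'$-dominant, and it is not nef because $(f_k+R).R=-1$. By Lemma~\ref{lem:branching}, there are no other $\Delta'$-dominant classes. So $\cE$ contains no nef class.
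\end{proof}

We use the labels of the introduction, and take $\Delta'=\{C_1,\dots,C_7\}$. In each example, we give a $3$-sequence by three fiber cycles $G_1,G_2,G_3$. All three contain $\Delta'$, so that $\Delta'\subseteq\Delta$.

\begin{example}\label{ex:A7}
Let $X$ be of type $\tilde A_7$. The octagon $F_0$ satisfies $F_0.C_6=1$, so it is a half-fiber of multiplicative type. Let $G_1$, $G_2$, $G_3$ be the fiber cycles of types $\tilde E_7$, $\tilde D_8$, $\tilde E_8$ obtained by omitting $\{R_1,C_7\}$, $\{R_2\}$, $\{T\}$ from the graph. By Lemma~\ref{lem:fibers}(4), they are simple fibers, say $G_i\equiv 2f_i$. Since $G_i.G_j=4$ for $i\neq j$, we have a $3$-sequence. Here $\Delta'$ is of type $D_6+A_1$ and $R_k.f_i=\delta_{ik}$, so Lemma~\ref{lem:criterion} applies.
\end{example}

\begin{example}\label{ex:E7}
Let $X$ be of type $\tilde E_7^{(2)}$. For $i=1,2$, let $G_i$ be the fiber cycle of type $\tilde E_8$ on $\Delta'\cup\{R,T_i\}$, and let $|2f_i|$ be its fibration. The classes $f_1,f_2$ are orthogonal to the lattice $E_8$ spanned by $\Delta'\cup\{R\}$, so they lie in a unimodular hyperbolic plane. From $G_1.G_2=4$, we get $f_1.f_2=1$ and then $G_i\equiv2f_i$.

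The fiber cycle $G_3$ of type $\tilde E_7$ on $\Delta'\cup\{T_3\}$ has $G_3.R=1$, so it is a half-fiber, say of class $f_3$. Since $G_3.G_1=G_3.G_2=2$, we have a $3$-sequence. Here $\Delta'$ is of type $E_7$ and $R.h=1$, so Lemma~\ref{lem:criterion} applies.
\end{example}

\begin{example}\label{ex:D4}
Let $X$ be of type $2\tilde D_4$. The fiber cycle $F_0=2C_2+C_1+R_1+T_1+C_3$ and the curve $C_4$ span a unimodular hyperbolic plane. Its complement $E_8$ contains the lattice
\[
\langle C_2,C_1,R_1,T_1\rangle\oplus\langle C_6,C_7,R_2,T_2\rangle\cong D_4\oplus D_4
\]
with index $4$. The three non-zero classes of $D_4^\vee/D_4$ are the half-sums of two leaves, and they have odd square. Hence $E_8/(D_4\oplus D_4)$ is the graph of an isomorphism between the two discriminant groups. After renaming the three leaves on the right, we may therefore assume that
\[
C_1+T_1+C_7+R_2\qquad\text{and}\qquad C_1+R_1+C_7+T_2
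\]
are divisible by $2$ in $\Num(X)$.

Let $G_1$, $G_2$, $G_3$ be the fiber cycles of type $\tilde D_8$ obtained by adding $\{T_1,R_2\}$, $\{R_1,T_2\}$, $\{R_1,R_2\}$ to $\Delta'$. The first two are divisible by $2$, say $G_i\equiv2f_i$. Since $G_1.G_2=4$ and $G_3.G_1=G_3.G_2=2$, the cycle $G_3$ is a half-fiber, say of class $f_3$, and we have a $3$-sequence. Here $\Delta'$ is of type $A_7$ and $R_k.f_i=\delta_{ik}$, so Lemma~\ref{lem:criterion} applies.
\end{example}

\subsection{The coloring}\label{sec:coloring}

From now on, $(f_1,f_2,f_3)$ is a non-extendable $3$-sequence. This subsection is devoted to the following result.

\begin{theorem}\label{thm:Delta}
The set $\Delta$ is of type $E_7$, $D_6+A_1$, $A_7$ or $E_6$.
\end{theorem}

For $\{i,j,k\}=\{1,2,3\}$, let $L_k\supseteq L$ be the root lattice spanned by the $(-2)$-curves orthogonal to $f_i+f_j$. It contains every effective class orthogonal to $f_i+f_j$.

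\begin{definition}
A class $e\in\cE$ has \emph{color} $k$ if $e-f_k\in L_k$. Two classes $e,e'\in\cE$ are \emph{adjacent} if $e.e'=1$, that is, if $e-e'$ is a root of $Q$. A \emph{triangle} is a triple of pairwise adjacent classes.
\end{definition}

\begin{lemma}\label{lem:color}
Every $e\in\cE$ has exactly one color $\kappa(e)$. Moreover:
\begin{enumerate}
\item Two adjacent classes $e,e'$ have the same color if and only if $e-e'\in L$.
\item If $\kappa(\bar e)=\kappa(e)$ holds for one $e\in\cE$, then it holds for all.
\end{enumerate}
\end{lemma}

\begin{proof}
Having color $k$ depends only on $e$ modulo $L$. So, for the first claim, we may assume that $e$ is $\Delta$-dominant. By Lemma~\ref{lem:curve}, $e=f_k+R$ has color $k$. Suppose that it also has color $l\neq k$. Then $e-f_l$ is a root of $L_l$ with $(e-f_l).f_l=1$, hence a non-negative combination of curves orthogonal to $f_k$. The curve $R$ is not among them, which contradicts $(e-f_l).R=-1$.

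(1) If both classes have color $k$, then $e-e'$ is a root of $L_k$. Up to sign, it is a non-negative combination of curves. These lie in $\Delta$, because $h$ is nef and $(e-e').h=0$. The converse is clear.

(2) If $e$ and $\bar e$ have color $k$, then $s_k=(e-f_k)+(\bar e-f_k)$ is a root of $L_k$. It is effective, since $s_k.f_k=2$. By Lemma~\ref{lem:residual}, the classes $s_i=2f_j-s_k$ and $s_j=2f_i-s_k$ are effective too. Thus $s_l\in L_l$ for every $l$. Now if $x\in\cE$ has color $l$, then $\bar x-f_l=s_l-(x-f_l)\in L_l$.
\end{proof}

The symmetry between $s_1,s_2,s_3$ in the last paragraph is proved by cohomological means in \cite[Proposition~3.2]{MMV}. We come to the main step.

\begin{proposition}\label{prop:triangle}
No triangle has three different colors.
\end{proposition}

\begin{proof}
We regard the colors as elements of $\Z/3\Z$. Let $(a,b,x)$ be any triangle with three colors. Let $(a',b',x')$ be either $(\bar a,\bar b,\bar x)$, or $(a+\beta,b+\beta,x+\beta)$ for a root $\beta\in Q$ with $\beta.a=\beta.b=\beta.x=1$. Up to sign, the differences of the vertices are unchanged, so the new triangle has three colors by Lemma~\ref{lem:color}(1). Moreover, either every vertex keeps its color or none does. This follows from Lemma~\ref{lem:color}(2) for the involution, and from Lemma~\ref{lem:color}(1) for the translation by $\beta$. A permutation of $\Z/3\Z$ that fixes every element or none is the addition of a constant. Therefore,
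\begin{equation}\label{eq:difference}
\kappa(b')-\kappa(a')=\kappa(b)-\kappa(a).
\end{equation}

We now move the edge $(a,b)$ onto another edge in two ways, with opposite orientations. Applying Lemma~\ref{lem:ten} to $f_1,f_2,f_3,a,b,x$, we obtain the class $d$ and a class $y\in\cE$ adjacent to $a,b,x$ with $d.y=3$. After permuting $a,b,x$, we may assume that $\kappa(y)=\kappa(x)$. So $(a,b,y)$ also has three colors. Put
\[
\beta=d-a-b-x,\qquad\gamma=h-a-b-\beta .
\]
Both classes are orthogonal to the $f_i$, and
\[
\beta.a=\beta.b=\beta.x=1,\qquad\beta.y=0,\qquad\gamma.a=\gamma.b=\gamma.y=1 .
\]
They are roots, since $\beta^2=10-18+6=-2$ and $\gamma^2=-4+4-2=-2$. By the definition of $\gamma$,
\[
\overline{a+\beta}=b+\gamma,\qquad\overline{b+\beta}=a+\gamma .
\]
Translate $(a,b,x)$ by $\beta$ and then apply the involution. By \eqref{eq:difference},
\[
\kappa(a+\gamma)-\kappa(b+\gamma)=\kappa(b)-\kappa(a).
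\]
Translating $(a,b,y)$ by $\gamma$ gives instead
\[
\kappa(b+\gamma)-\kappa(a+\gamma)=\kappa(b)-\kappa(a).
\]
Adding the two equations yields $\kappa(a)=\kappa(b)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Delta}]
Let $\alpha_1,\alpha_2,\alpha_3$ be roots of $Q$ with sum zero, and choose $e\in\cE$ not orthogonal to all of them. Since $|e.\alpha_i|\leq1$, we may assume that $e.\alpha_1=1$ and $e.\alpha_3=-1$. Then $(e,e+\alpha_1,e-\alpha_3)$ is a triangle with differences $\pm\alpha_1,\pm\alpha_2,\pm\alpha_3$. By Proposition~\ref{prop:triangle} and Lemma~\ref{lem:color}(1), one of the $\alpha_i$ lies in $L$. Lemma~\ref{lem:parity} concludes the proof.
\end{proof}

\subsection{The dual graphs}\label{sec:graphs}

It remains to pass from $\Delta$ to the type of $X$.

\begin{theorem}\label{thm:classification}
For a non-extendable $3$-sequence, one of the following holds:
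\begin{enumerate}
\item $\Delta$ is of type $E_7$, and $X$ is of type $\tilde E_7^{(2)}$ or $\tilde A_7$.
\item $\Delta$ is of type $D_6+A_1$, and $X$ is of type $\tilde A_7$.
\item $\Delta$ is of type $A_7$, and $X$ is of type $2\tilde D_4$.
\end{enumerate}
\end{theorem}

We will use two observations. First, by Lemma~\ref{lem:fibers}(2), a fiber cycle $G$ of $|2f_i|$ and a class $z$ with $z.f_i=1$ satisfy
\begin{equation}\label{eq:bound}
G.z\leq2,\quad\text{with equality if and only if } G\equiv2f_i .
\end{equation}
Second, a fiber cycle containing a diagram $D_8$ is of type $\tilde D_8$ or $\tilde E_8$, by Lemma~\ref{lem:fibers}(3). One containing a diagram $E_7$ is of type $\tilde E_7$ or $\tilde E_8$. The multiplicities of $\tilde E_8$ are
\[
\begin{tikzpicture}[scale=0.7,font=\small]
\foreach \i/\m in {1/1,2/2,3/3,4/4,5/5,6/6,7/4,8/2}
  \node (A\i) at (\i,0) [nodal,label=below:$\m$] {};
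\node (B) at (6,1) [nodal,label=right:$3$] {};
\draw (A1)--(A8) (A6)--(B);
\end{tikzpicture}
\]
So, inside $\tilde E_8$, both short arms of $D_8$ and the end of the long arm of $E_7$ have multiplicity at least~$3$.

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
We go through the types allowed by Theorem~\ref{thm:Delta}, with $\Delta$ numbered as in Lemma~\ref{lem:branching}. By Lemma~\ref{lem:curve}, each dominant class gives a $(-2)$-curve, which meets $\Delta$ as in the table.

\smallskip
\emph{Type $E_7$.} There is one such curve $R$. It meets $C_1$, and we may assume that $R.f_i=\delta_{i3}$. The curves $\Delta\cup\{R\}$ form a diagram $E_8$ orthogonal to $f_1$ and $f_2$. Let $\theta$ be its highest root, in which $R$ has coefficient $2$. For $i=1,2$, the fibration $|2f_i|$ has a fiber cycle $\theta+T_i$ of type $\tilde E_8$, where the new curve $T_i$ meets $R$. By \eqref{eq:bound} with $z=f_3$, we have $\theta+T_i\equiv2f_i$ and $T_i.f_3=0$. Hence
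\[
T_1.T_2=(2f_1-\theta).(2f_2-\theta)=2,
\]
and $T_1+T_2$ is a fiber cycle of $|2f_3|$. The curves of $\Delta$ lie in another fiber cycle $G_3$ of $|2f_3|$, which is of type $\tilde E_7$ by Lemma~\ref{lem:fibers}(3). Its remaining component $T_3$ meets $C_6$, and $1+R.T_3=R.G_3\leq2$. If $R.T_3=0$, our eleven curves form the graph of type $\tilde E_7^{(2)}$. If $R.T_3=1$, omitting $T_2$ leaves the graph of type $\tilde A_7$.

\smallskip
For the other three types, let $R_1$ and $R_2$ be the curves given by the first two dominant classes in the table. If they are disjoint, then $\Delta\cup\{R_1,R_2\}$ is a diagram $\tilde E_8$, $\tilde D_8$ or $\tilde E_7$, respectively. In any case, let $G_3$ be the sum of these curves with the multiplicities of that diagram. Then $G_3^2$ is a positive multiple of $R_1.R_2\geq0$, and $G_3.f_m=0$ whenever $m$ is the color of neither class. By the Hodge index theorem, $R_1.R_2=0$ and $G_3$ is proportional to $f_m$. In particular, $m$ is unique, so the two colors differ. We may thus assume that $R_k.f_i=\delta_{ik}$.

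\smallskip
\emph{Type $D_6+A_1$.} The curves $\Delta\cup\{R_1\}$ form a diagram $D_8$, which lies in a fiber cycle $G_2$ of $|2f_2|$. The curve $R_2$ is not a component of $G_2$, meets the short arm $C_5$, and satisfies $R_2.G_2\leq2$. So $G_2$ is not of type $\tilde E_8$. It is therefore of type $\tilde D_8$, and its remaining component $T$ meets $R_1$. As $R_1$ has multiplicity $2$ in $G_2$, \eqref{eq:bound} with $z=f_1$ gives $G_2\equiv2f_2$. Hence $2=R_2.G_2=1+R_2.T$, and we have found the graph of type $\tilde A_7$.

\smallskip
\emph{Types $A_7$ and $E_6$.} Here $G_3.f_1=1$, so $G_3\equiv f_3$. The curves $\Delta\cup\{R_2\}$ form a diagram $D_8$ or $E_7$, respectively, which lies in a fiber cycle $G_1$ of $|2f_1|$. If $G_1$ were of type $\tilde E_8$, then $R_2$ would have multiplicity at least $3$, contradicting $G_1.f_2\leq2$. So $G_1$ has the same type as $G_3$, and is obtained from it by replacing $R_1$ with a curve $T_1$. We have $T_1\neq R_1$ because $R_1.f_1=1$. Now $R_1.G_1=2+R_1.T_1$, so \eqref{eq:bound} gives $R_1.T_1=0$ and $G_1\equiv2f_1$. In the same way, we find $G_2\equiv 2f_2$ and $T_2$ with $R_2.T_2=0$. Thus
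\begin{equation}\label{eq:T}
T_1\equiv2f_1-f_3+R_1,\qquad T_2\equiv2f_2-f_3+R_2,
\end{equation}
which gives $T_1.T_2=0$. If $\Delta$ is of type $A_7$, we have found the graph of type $2\tilde D_4$.

\smallskip
\emph{Type $E_6$ does not occur.} In this case, the last two dominant classes give two $(-2)$-curves orthogonal to $\Delta$. Let $P$ be one of them. It is not a component of $G_1$, $G_2$ or $G_3$, since no such component is orthogonal to $\Delta$. If its color were $3$, then $P$ would be disjoint from $G_1$ and $G_2$, but would meet $G_3$. This is impossible, because every component of $G_3$ lies in $G_1$ or $G_2$. So $P.f_3=0$, and $P$ is disjoint from $G_3$.

The involution exchanges two orbits of colors $1$ and $2$, and it exchanges the last two dominant classes. By Lemma~\ref{lem:color}(2), the latter have different colors. We may therefore call the two curves $P_1$ and $P_2$, with $P_k.f_i=\delta_{ik}$ and $P_1+P_2\equiv h-f_1-f_2=f_3$. By \eqref{eq:T}, $P_1.T_1=2$ and $P_1.T_2=0$. So
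\[
T_1+P_1\qquad\text{and}\qquad T_2+R_2+2(C_5+C_4+C_3)+C_2+C_6
\]
are disjoint fiber cycles, of types $\tilde A_1$ and $\tilde D_6$. Both have product $1$ with $C_1$, so they are two half-fibers of one fibration. On the other hand,
\[
T_1+P_1\equiv R_1+(2f_1-P_2),
\]
and $2f_1-P_2$ is effective by Lemma~\ref{lem:residual}. Neither half-fiber contains $R_1$, so we have a third effective divisor in their class. This contradicts Lemma~\ref{lem:fibers}(1).
\end{proof}

\begin{remark}
Type $E_6$ corresponds to the half-fiber of type $\mathrm{III}^*$ that has to be excluded in \cite[\S4.3]{MMV}. The arXiv version does this by removing curves one at a time from an effective divisor $Z$. That procedure appears to stop without a contradiction when $Z=R+R_{2,2}+R_{2,1}$, in the notation used there. We have not compared this step with the journal version. The argument above does not depend on it.
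\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:extra}, $\min\nd(X)=3$ if and only if $X$ has a non-extendable $3$-sequence. Such a sequence forces one of the three types by Theorem~\ref{thm:classification}, and each type has one by Examples~\ref{ex:A7}--\ref{ex:D4}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
In Example~\ref{ex:A7}, let $G'$ be the fiber cycle of type $\tilde D_8$ that omits $C_2$. In Example~\ref{ex:D4}, let $G'$ be the one that omits $C_1$ and $C_7$. In both cases, $G'$ is a simple fiber for the same reason as $G_1$ and $G_2$, and $(F_0,f_1,f_2,\frac12G')$ is a $4$-sequence. By Theorem~\ref{thm:classification}, $\max\nd(X)=3$ is thus only possible for type $\tilde E_7^{(2)}$.

Conversely, a surface of this type has only three genus one fibrations (see \cite{KKM} and \cite[\S6.2]{DK}), so $\max\nd(X)=3$ by Example~\ref{ex:E7}. It also has the additive half-fiber $G_3$. The last assertion now follows from Lemma~\ref{lem:fibers}(4) and Theorem~\ref{thm:extra}.
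\end{proof}

\end{document}
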